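\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{sublemma}{Lemma}[subsection]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[subsection]
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\me}{\mathrm e}
\newcommand{\mi}{\mathrm i}
\newcommand{\md}{\,\mathrm d}
\newcommand{\I}{\mathrm I}
\newcommand{\bp}{\boldsymbol\pi}
\newcommand{\be}{\mathbf e}
\newcommand{\bc}{\mathbf c}
\newcommand{\Cau}{\mathcal C}
\newcommand{\vs}{\varsigma}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\Bi}{Bi}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Asymptotics of Odd Degree Orthogonal Laurent Polynomials\\
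via Reflection and Liouville's Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Let $\bp_{2n+1}(z)=z^{-n-1}+\dots+\nu z^n$ be the odd degree monic Laurent
polynomial orthogonal with respect to $\exp(-\mathscr NV(x))\md x$ on $\R$,
where $V$ is real analytic off the origin, grows faster than logarithmically
at $0$ and $\infty$, and is regular. McLaughlin, Vartanian and Zhou found the
asymptotics, as $\mathscr N/n\to1$, of $\bp_{2n+1}$ and its Cauchy transform
throughout the plane, and of its norm, with an explicit first correction and
an error $O(n^{-2})$, for any number of bands. A short, self-contained proof
is given. The polynomial and its Cauchy transform are divided by explicit
matrices on four overlapping open sets. The quotients are holomorphic by the
reflection principle, and nearly constant by the theorems of Montel and
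Liouville. No contour is deformed and no integral equation is solved.
\end{abstract}

\section{Introduction}

The strong Hamburger moment problem asks for a measure on $\R$ with prescribed
moments of all integer orders. Its theory rests on orthogonal Laurent
polynomials (OLPs); see \cite{JN}. The measure considered here is $w(x)\md x$,
with $w=\me^{-\mathscr NV}$ and $\mathscr N\in\mathbb N$, where the external
field $V\colon\R^*:=\R\setminus\{0\}\to\R$ is real analytic and
\begin{equation}\label{growth}
V(x)\big/\bigl|\log|x|\bigr|\to+\infty\qquad
\text{as }x\to0\text{ and as }|x|\to\infty .
\end{equation}
The odd degree monic OLP $\bp=\bp_{2n+1}$ is defined by
\begin{equation}\label{orth}
\bp(z)-z^{-n-1}\in\operatorname{span}_\R\{z^{-n},\dots,z^n\},\qquad
\int_\R\bp(s)s^kw(s)\md s=0\quad(|k|\le n).
\end{equation}
The orthonormal OLP is $\phi_{2n+1}=\xi^{(2n+1)}_{-n-1}\bp$, where
$\xi^{(2n+1)}_{-n-1}=\|\bp\|^{-1}$ and the norm is that of $L^2(w)$. By Gram's
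formula, $\|\bp\|^{-2}=H^{(-2n)}_{2n+1}/H^{(-2n-2)}_{2n+2}$, with the Hankel
determinants $H^{(l)}_k=\det(\int s^{l+i+j}w\md s)_{i,j=0}^{k-1}$.

McLaughlin, Vartanian and Zhou \cite[Theorems 2.3.1 and 2.3.2]{MVZ} determined
the behaviour of these quantities as $n\to\infty$ with $\mathscr N/n\to1$. They
characterise $\bp$ by a matrix Riemann--Hilbert problem (RHP) in the manner of
\cite{FIK}, and apply the steepest-descent method of \cite{DZ,DKMVZ1}. The RHP
is transformed several times, moved to a self-intersecting contour, and
converted into a singular integral equation, whose resolvent is estimated. The
purpose of this article is to prove the same two theorems from three
observations.
\begin{enumerate}
\item[(i)] The row vector $y$ formed from $\bp$ and its Cauchy transform
becomes real on $\R^*$ after multiplication by a triangular matrix $L$.
\item[(ii)] If an explicit matrix $P$ has the same property on part of the
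axis, then $yP^{-1}$ is holomorphic there, by reflection. Four such matrices
cover the Riemann sphere. After the subtraction of principal parts, they agree
on the overlaps up to $O(n^{-2})$.
\item[(iii)] Holomorphic functions on a fixed open cover of the sphere which
nearly agree on the overlaps are nearly constant (Lemma~\ref{liouville}).
\end{enumerate}
Thus one needs neither the second row of the RHP, nor its solvability, nor
lens contours, nor any operator estimate. The whole error analysis is the
normal-families argument in (iii), and it is uniform up to the boundaries of
the regions. All calculations take place in the upper half-plane, and one Airy
matrix serves the whole half-disc at every end-point. The twelve regional
formulae of \cite{MVZ} become three.

The explicit matrices are not new; they occur in the statement to be proved.
The theta-function model, the triangular factor on the bands and the Airy model
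come from \cite{DIZ,DKMVZ1} (compare \cite{CFWW} for the theta quotients and
\cite{KMo} for another construction). Corrections are computed from principal
parts in \cite{DKMVZ2,KMVV}, and Section~3 adapts arguments of \cite{DKM,KM}.
The weight $x^{-2n}w$ is noted for even degree in \cite[Remark 1.4]{MVZ}.
Alves \cite{Al} uses such a weight, together with steepest descent, for related
Laurent polynomials with one band. The closest precedent for (iii) is
Aptekarev's function-theoretic estimate for an RHP with an analytic jump close
to the identity \cite{Ap}, presented in \cite{Ku}. It enters at the last step
of the steepest-descent method, whereas (ii) and (iii) also replace the contour
deformations. Other variants of that method lead to a planar integral equation
\cite{MM}, or exchange the local models for a priori bounds \cite{Pi}. The use
of compactness in (iii) is borrowed from the classical finiteness theorem for
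the cohomology of a compact Riemann surface (cf.\ \cite[\S14]{Fo}).

Section~2 contains the definitions and the results. The equilibrium measure is
treated in Section~3, and the four matrices in Section~4. The theorems are
proved in Section~5. The Appendix translates them into the notation of
\cite{MVZ}, no result of which is used. Beyond elementary function theory, the
proof uses the existence theorem for equilibrium measures, the theorems of Abel
and Riemann, and the standard formulae for the Airy function.

\section{The Hyperelliptic Surface, the Boundary Relation, and Summary of Results}

\begin{center}\textsc{Notation}\end{center}
Throughout, $m=2n+1$,
$\sigma_3=\left(\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\right)$,
$\sigma_+=\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$ and
$\sigma_-=\left(\begin{smallmatrix}0&0\\1&0\end{smallmatrix}\right)$.
The columns of the matrices $M,H,E$ below are written $M_1,M_2$, and so on. For
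a column $v=(v',v'')^{\mathrm T}$, $v^\perp$ is the row $(-v'',v')$. Unless
stated otherwise, functions are considered on the closed upper half-plane, and
their values on $\R$ are limits from above. The letters $C,\kappa$ denote
positive constants independent of $n$, and the index $n$ is usually suppressed.

\subsection{The Riemann surface}

Let $N\ge0$ and $b_0<a_1<b_1<\dots<b_N<a_{N+1}$, and suppose that the union $J$
of the \emph{bands} $[b_{j-1},a_j]$ does not contain $0$. The $j$th \emph{gap}
is $(a_j,b_j)$, $1\le j\le N$; the $0$th gap is the one through $\infty$. Set
\[
R(z)=\prod_{j=1}^{N+1}(z-b_{j-1})(z-a_j),\qquad
\gamma(z)=\prod_{j=1}^{N+1}\Bigl(\frac{z-b_{j-1}}{z-a_j}\Bigr)^{1/4},\qquad
\beta=\frac{\gamma}{\gamma(0)},
\]
with $\sqrt R\sim z^{N+1}$ and $\gamma\to1$ at infinity. Then $\beta>0$ on the
gaps and $\bar\beta=\mi\beta$ on the bands.

Let $\be_1,\dots,\be_N$ be the standard basis of $\R^N$, and $\be_0=0$. On the
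Riemann surface of $\sqrt R$, define the vector $\omega$ of normalised
holomorphic differentials, the period matrix $\tau$ and the Abel map $u$ by
\[
2\int_{a_j}^{b_j}\omega=\be_j,\qquad
\tau\be_j=2\int_{J\cap(b_j,\infty)}\omega,\qquad
u(z)=\int_{a_{N+1}}^z\omega,\qquad u_0=u(0).
\]
The form $\omega$ is real on the gaps and imaginary on the bands. Hence
$-\mi\tau$, which is symmetric and positive definite, is real, and
\begin{equation}\label{ubar}
\bar u=u+\tau\be_j\ \text{ on the $j$th gap},\qquad
\bar u\in-u+\Z^N\ \text{ on }J.
\end{equation}
The function
$\theta(v)=\sum_{k\in\Z^N}\me^{2\pi\mi k\cdot v+\pi\mi k\cdot\tau k}$
is even and $\Z^N$-periodic, and
\begin{equation}\label{theta}
\theta(v+\tau\be_j)=\me^{-2\pi\mi v_j-\pi\mi\tau_{jj}}\theta(v),\qquad
\overline{\theta(v)}=\theta(\bar v),\qquad \theta>0\ \text{ on }\R^N .
\end{equation}
The last property holds because Poisson summation writes $\theta|_{\R^N}$ as a
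sum of Gaussians. For $N=0$ one puts $\theta=1$.

Write $\equiv$ for congruence modulo $\Z^N+\tau\Z^N$. Abel's theorem says that
the divisors of zeros and of poles of a meromorphic function have congruent
images under $u$. Riemann's theorem provides a vector $K$ with the following
property: whenever $\theta(u(\cdot)-v)$ does not vanish identically, its zero
divisor is the only effective divisor $\mathcal D$ of degree $N$ with
$u(\mathcal D)+K\equiv v$. See \cite[III.6 and VI.3]{FK}.

\subsection{The variational problem and the boundary relation}

Put
\[
Q_n(x)=\frac{\mathscr NV(x)+2n\log|x|}{m},\qquad
Q_\infty(x)=\tfrac12V(x)+\log|x| .
\]
These functions continue holomorphically to a fixed neighbourhood of $\R^*$.
For $n\le\infty$, the \emph{equilibrium measure} $\mu=\mu_n$ is the probability
measure minimising
\[
\mathcal I_n(\mu)=-\iint\log|s-t|\md\mu(s)\md\mu(t)+\int Q_n\md\mu .
\]
Let $g(z)=\int\log\frac{z-s}{|s|}\md\mu(s)$, with the principal logarithm. By
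Lemma~\ref{eq1}, the support $J=J_n$ is a set of the kind considered above.
Moreover, there are a constant $\ell$ and a real analytic function $h$ on
$\R^*$ such that
\begin{gather}
\Phi:=Q+\ell-2\Re g\ \text{ vanishes on $J$ and is non-negative on }\R^*,
\label{EL}\\
Q'-2g'=h\sqrt R,\qquad
\mathrm d\mu=\frac{1}{2\pi\mi}h\sqrt R\md x\ \text{ on }J.\label{h}
\end{gather}
The measure is \emph{regular} if $h\ne0$ on $J$ and $\Phi>0$ on
$\R^*\setminus J$. The field $V$ is called regular if $\mu_\infty$ is regular.

\begin{remark}
In \cite{MVZ} regularity is imposed on $\mu_n$. It is used there uniformly in
$n$: the radii of the end-point discs and the decay rates in
\cite[Proposition 5.1]{MVZ} do not depend on $n$. The hypothesis is understood
in that sense here. Lemma~\ref{eq2} shows that it is then equivalent to the
regularity of $\mu_\infty$.
\end{remark}

For finite $n$ set
\[
\rho=\me^{-m(Q+\ell)}=\me^{-m\ell}x^{-2n}w,\qquad G=\me^{mg},\qquad
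\vartheta(x)=\pi m\,\mu\bigl((x,\infty)\bigr),\qquad
L=\I+\tfrac\mi2\rho\,\sigma_+ .
\]
On $\R^*$ one has
\begin{equation}\label{G}
G=|G|\me^{\mi\vartheta},\qquad |G|^2\rho=\me^{-m\Phi}.
\end{equation}
The object of study is the row vector
\begin{equation}\label{y}
y(z)=(y_1,y_2)=\Bigl(z^{n+1}\bp(z),\
\frac{\me^{-m\ell}z^{1-n}}{2\pi}\int_\R\frac{\bp(s)w(s)}{z-s}\md s\Bigr).
\end{equation}
Since $y(\bar z)=\overline{y(z)}$, the upper half-plane suffices. Introduce the
Cauchy integral normalised at $0$,
\begin{equation}\label{C}
\Cau[f](z)=\frac1{2\pi}\int_\R\Bigl(\frac1{z-s}+\frac1s\Bigr)f(s)\md s
=\frac z{2\pi}\int_\R\frac{f(s)\md s}{s(z-s)}
=\frac1{2\pi}\int_\R\frac{f(1/t)}{t-1/z}\md t .
\end{equation}
For real $f$, smooth on $\R^*$, the Sokhotski--Plemelj formula gives
$\Im\Cau[f]=-f/2$ on $\R^*$.

\begin{sublemma}\label{row}
Let $p=y_1$, a real polynomial of degree at most $m$ with $p(0)=1$. Then
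\[
y_2=\Cau[p\rho]=z^{-m}\Cau[s^mp\rho],
\]
the row $yL$ is real on $\R^*$, and $y_2(z)/z\to-\me^{-m\ell}\|\bp\|^2/2\pi$ as
$z\to0$ along the imaginary axis.
\end{sublemma}

\begin{proof}
For $-n\le k\le n+1$, the quotient $(z^k-s^k)/(z-s)$ is a combination of
$s^{-n},\dots,s^n$. Hence \eqref{orth} gives
$\int\frac{s^k\bp w}{z-s}\md s=z^k\int\frac{\bp w}{z-s}\md s$. The choices
$k=-n$ and $k=n+1$ yield the two formulae. The first shows that
$\Im y_2=-p\rho/2$, so $yL$ is real. It also shows that
$y_2/z\to-\frac1{2\pi}\int p\rho s^{-2}\md s$, and this integral equals
$\me^{-m\ell}\int\bp s^{-n-1}w\md s=\me^{-m\ell}\|\bp\|^2$.
\end{proof}

\subsection{Summary of results}

Let $V$ be regular and $n$ large. Put $c_0=0$, $c_j=m\,\mu((b_j,\infty))$ for
$j\ge1$, $\bc=(c_1,\dots,c_N)$, and $\mathbb E=G(0)=\me^{\mi\vartheta(0)}$.
Define
\begin{gather}
\Theta(v)=\frac{\theta(0)\,\theta(v-\bc)}{\theta(\bc)\,\theta(v)},\qquad
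\Theta_1(v)=\mathbb E^{-1}\Theta(v-u_0),\qquad
\Theta_2(v)=\mathbb E\,\Theta(v+u_0),\notag\\
M=\frac12\begin{pmatrix}
(\beta+\beta^{-1})\Theta_1(u)&(\beta-\beta^{-1})\Theta_1(-u)\\
(\beta-\beta^{-1})\Theta_2(u)&(\beta+\beta^{-1})\Theta_2(-u)
\end{pmatrix}.\label{M}
\end{gather}

Let $\alpha$ be an end-point of $J$, with $\vs=1$ if it is an $a_j$ and
$\vs=-1$ if it is a $b_j$. Near $\alpha$ put
\[
t=\bigl(\vs(z-\alpha)\bigr)^{1/2},\qquad
\varphi=\frac12\int_\alpha^zh\sqrt R=t^3(\varphi_0+\varphi_1t^2+\cdots),\qquad
\zeta=\bigl(\tfrac32m\varphi\bigr)^{2/3}.
\]
On the adjacent gap $\varphi=\Phi/2>0$. All fractional powers are taken
positive there and continued through the upper half-plane. Thus
$\varphi_0>0$, and $\zeta$ is holomorphic at $\alpha$ and real on the axis.
With $B=\frac12(\vs\Bi-\mi\Ai)$, set
\begin{gather*}
A=\sqrt{2\pi}\begin{pmatrix}\Ai&B\\ \Ai'&B'\end{pmatrix},\qquad
T=\frac1{\sqrt2}\begin{pmatrix}1&\vs\\-1&\vs\end{pmatrix},\qquad
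\Lambda=\frac1{72}\begin{pmatrix}0&5\\-7&0\end{pmatrix},\\
H=M\me^{\mi\vartheta(\alpha)\sigma_3}T^{-1},\qquad
\Delta_\alpha=\varphi^{-1}H\Lambda H^{-1}.
\end{gather*}
By Lemma~\ref{edge} there is a Taylor expansion
$t^{1/2}\me^{\mi\vartheta(\alpha)}M_1=v_0+v_1t+v_2t^2+\cdots$, and
$\Delta_\alpha$ is meromorphic at $\alpha$, with principal part
\begin{equation}\label{pp}
\Pi_\alpha(z)=\frac1{36\varphi_0}\left(
\frac{5\vs\,v_0v_0^\perp}{(z-\alpha)^2}
+\frac{5(v_0v_2^\perp+v_2v_0^\perp)+7v_1v_1^\perp
-5(\varphi_1/\varphi_0)v_0v_0^\perp}{z-\alpha}\right).
\end{equation}
The first correction is the rational matrix function
\[
S(z)=\sum_\alpha\bigl(\Pi_\alpha(z)-\Pi_\alpha(0)\bigr).
\]

Finally, for small $\delta>0$ the Riemann sphere is covered by the following
open sets, which do not depend on $n$:
\begin{align*}
U_0&=\{|\Im z|>\delta/2,\ |z|<2/\delta\}&&\text{(off the axis)},\\
U_1&=\{|\Im z|<\delta,\ \dist(\Re z,J_\infty)>\delta/2\}
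\cup\{1/\delta<|z|\le\infty\}&&\text{(gaps)},\\
U_2&=\{|\Im z|<\delta,\ \dist(\Re z,\R\setminus J_\infty)>\delta/2\}
&&\text{(bands)},\\
U_3&=\{|z-\alpha_\infty|<\delta\text{ for some end-point }\alpha_\infty
\text{ of }J_\infty\}&&\text{(end-points)}.
\end{align*}
The end-points $\alpha$ of $J_n$ converge to the end-points $\alpha_\infty$ of
$J_\infty$ (Lemma~\ref{eq2}).

\begin{theorem}\label{main}
Let $V$ be real analytic on $\R^*$, satisfy \eqref{growth}, and be regular. Fix
any sufficiently small $\delta>0$. As $n\to\infty$ with $\mathscr N/n\to1$, the
following hold for $\Im z\ge0$.
\begin{enumerate}
\item[\rm(1)] For $\dist(z,J_\infty)\ge\delta$,
\[
y=\Bigl[(1,0)\Bigl(\I+\frac Sm\Bigr)+O(m^{-2})\Bigr]P_0,\qquad
P_0:=MG^{\sigma_3}.
\]
\item[\rm(2)] For $z\in U_2$,
\[
y=\Bigl[(1,0)\Bigl(\I+\frac Sm\Bigr)+O(m^{-2})\Bigr]P_2,\qquad
P_2:=MG^{\sigma_3}(\I+\mi\rho^{-1}\sigma_-).
\]
\item[\rm(3)] For $z$ in the disc of $U_3$ that contains $\alpha$,
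\[
y=\Bigl[(1,0)\Bigl(\I+\frac{S-\Delta_\alpha}m\Bigr)+O(m^{-2})\Bigr]P_3,\qquad
P_3:=H\zeta^{\sigma_3/4}A(\zeta)\rho^{-\sigma_3/2}.
\]
\end{enumerate}
The error terms are uniform in $z$. For the entry $y_2$ in {\rm(1)}, this is
meant on $\{\delta\le|z|\le1/\delta\}\cup\{\Im z\ge\delta|z|\}$.
\end{theorem}

\begin{theorem}\label{norm}
Under the same hypotheses,
\[
\bigl(\xi^{(2n+1)}_{-n-1}\bigr)^2=\frac{H^{(-2n)}_{2n+1}}{H^{(-2n-2)}_{2n+2}}
=\frac{\me^{-m\ell}}{\pi}\,\Xi
\Bigl(1+\frac{2\,\Xi\,S_{12}'(0)}m+O(m^{-2})\Bigr),
\]
where
\[
\Xi=\frac{2\,\mathbb E^2}{\Theta(-2u_0)}
\Biggl(\sum_{j=1}^{N+1}\Bigl(\frac1{b_{j-1}}-\frac1{a_j}\Bigr)\Biggr)^{-1}
\]
satisfies $\kappa\le\Xi\le C$. The asymptotics of
$\phi_{2n+1}=\xi^{(2n+1)}_{-n-1}z^{-n-1}y_1$ follow by multiplication.
\end{theorem}

\begin{remark}\label{tangent}
Since $\delta$ is arbitrary, Theorem~\ref{main} covers every compact set on
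which \cite[Lemma 5.3]{MVZ} gives uniformity. Its last sentence concerns only
the Cauchy transform, and only tangential approach to $0$ or $\infty$, where
\eqref{growth} gives no control of $V'$. The proof gives a formula valid there
too: on $U_1$, replace $P_0$ by the matrix $P_1$ of \eqref{P1}. If
$|V'|\le\me^{CV}$ near $0$ and $\infty$, as for rational $V$, then (1) holds
as written without that restriction.
\end{remark}

\section{The Equilibrium Measure and its Dependence on $n$}

By \eqref{growth}, the existence theorem \cite[Theorem I.1.3]{ST} applies. It
states that $\mathcal I_n$ has a unique minimiser, that its energy is finite,
and that its support is a compact subset of $\R^*$. It also provides $\ell$
such that $\Phi\le0$ on the support and $\Phi\ge0$ outside a set of capacity
zero.

\begin{lemma}\label{eq1}
For $n\le\infty$, $J_n$ is a finite union of intervals, and \eqref{EL} and
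\eqref{h} hold. The sets $J_n$ lie in one compact subset of $\R^*$. As
$n\to\infty$, one has $\ell_n\to\ell_\infty$, $\Phi_n\to\Phi_\infty$ locally
uniformly on $\R^*$, and $h_n^2R_n\to h_\infty^2R_\infty$ locally uniformly in
a complex neighbourhood of $\R^*$.
\end{lemma}

\begin{proof}
Let $k(x,s)=-\log|x-s|+\frac12Q_n(x)+\frac12Q_n(s)$. For $x\in J_n$,
\[
\int k(x,s)\md\mu_n(s)=\tfrac12\Phi_n(x)+\mathcal I_n(\mu_n)\le C.
\]
On the other hand, $2k(x,s)\ge\Psi(x)+\Psi(s)$, where
$\Psi(x)=\inf_nQ_n(x)-2\log(1+|x|)$ is bounded below and tends to $+\infty$ at
$0$ and $\infty$. So all $J_n$ lie in one compact subset of $\R^*$. There
$Q_n\to Q_\infty$ uniformly. By lower semicontinuity, every weak limit of the
$\mu_n$ minimises $\mathcal I_\infty$; hence $\mu_n\to\mu_\infty$.

Push $\mu$ forward by $s\mapsto s+\epsilon f(s)$, with $f$ smooth and real, and
differentiate the energy at $\epsilon=0$. This gives
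\[
\iint\frac{f(s)-f(t)}{s-t}\md\mu(s)\md\mu(t)=\int Q'f\md\mu .
\]
By linearity one may take $f(s)=1/(z-s)$, so that
$g'(z)^2=\int\frac{Q'(s)}{z-s}\md\mu(s)$. Equivalently,
\[
(Q'-2g')^2=q,\qquad q(z):=Q'(z)^2-4\int\frac{Q'(z)-Q'(s)}{z-s}\md\mu(s).
\]
The functions $q_n$ are holomorphic in a fixed neighbourhood of $\R^*$, are
real on $\R^*$, and converge locally uniformly to $q_\infty$. By Stieltjes
inversion, $\mu$ has the density $\frac1{2\pi}\sqrt{\max(-q,0)}$. Therefore $J$
is a finite union of intervals, and $\Phi$ is continuous, which gives
\eqref{EL}. The densities converge uniformly. Hence so do the functions
$\Re g_n$ on compact sets, and $\ell_n=\int(2\Re g_n-Q_n)\md\mu_n$ converges.
Finally, the square of $h:=(Q'-2g')/\sqrt R$ is $q/R$, which is holomorphic
near $\R^*$ and non-negative on $\R^*$. So $h$ is real on $\R^*$, and analytic
by reflection.
\end{proof}

Call the measures $\mu_n$ \emph{uniformly regular} if, for large $n$, their
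end-points are at least $\kappa$ apart, $|h_n|\ge\kappa$ on $J_n$, and, for
each $\delta>0$, $\Phi_n(x)\ge\kappa(\delta)>0$ when $\dist(x,J_n)\ge\delta$.

\begin{lemma}\label{eq2}
The measure $\mu_\infty$ is regular if and only if the $\mu_n$ are uniformly
regular. In that case $J_n$ has as many bands as $J_\infty$ for large $n$, the
end-points converge, and $h_n\to h_\infty$ uniformly near $J_\infty$. Moreover,
for each $\delta>0$ and large $n$,
\begin{equation}\label{Phi}
\Phi_n(x)\ge\kappa(\delta)\bigl(1+\bigl|\log|x|\bigr|\bigr)\qquad
\text{if }\dist(x,J_\infty)\ge\delta .
\end{equation}
\end{lemma}

\begin{proof}
Let $\mu_\infty$ be regular. Near $0$ and $\infty$, \eqref{Phi} follows from
\eqref{growth} and $\Re g_n\le\log(1+|x|)+C$. Elsewhere it follows from
$\Phi_n\to\Phi_\infty$. Hence $J_n$ eventually lies in any given neighbourhood
of $J_\infty$. In a small complex neighbourhood of $J_\infty$, the only zeros
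of $q_\infty$ are simple ones at the end-points. By Hurwitz's theorem, $q_n$
has one simple zero near each of them and no other. These zeros are real, by
symmetry, and they are the end-points of $J_n$. Thus
$h_n^2=q_n/R_n\to h_\infty^2$, and the signs agree because the densities are
positive. All the assertions follow, including uniform regularity.

Conversely, assume uniform regularity, and pass to a subsequence along which
the end-points converge. The limits are distinct. Since the densities converge
and $|h_n|\ge\kappa$, the limits are the end-points of $J_\infty$. The lower
bounds for $h_n^2=q_n/R_n$ and $\Phi_n$ then pass to the limit.
\end{proof}

\section{The Model Matrix and the Parametrices}

From now on $V$ is regular, $\delta$ is small and fixed, and $n$ is large.
Constants may depend on $\delta$.

\begin{lemma}\label{model}
The matrix $M$ is holomorphic on the closed upper half-plane, including
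$\infty$, except at the end-points, where $M=O(|z-\alpha|^{-1/4})$. It
satisfies $M(0)=\mathbb E^{-\sigma_3}$, $\det M=1$, and
\begin{equation}\label{Mreal}
M\me^{\mi\vartheta\sigma_3}\ \text{is real on the gaps},\qquad
M_2=-\mi\overline{M_1}\ \text{ on the bands}.
\end{equation}
At any fixed distance from the end-points, $M$ is bounded uniformly in $n$.
\end{lemma}

\begin{proof}
One first shows that the denominators cause no poles; for $N=0$ there are none.
The function $\theta(u(\cdot))$ equals $\theta(0)>0$ at $a_{N+1}$. It vanishes
at $a_1,\dots,a_N$, because
$u(a_j)=-\frac12\tau\be_j-\frac12(\be_j+\dots+\be_N)$ is an odd half-period.
Hence $K\equiv-\sum_ju(a_j)$.

The function $\beta^2=\gamma(0)^{-2}\sqrt R/\prod_j(z-a_j)$ is meromorphic on
the surface, with simple poles at $a_1,\dots,a_{N+1}$. Both $\beta^2$ and $u$
change sign under the exchange of sheets, denoted by $*$. Since $\beta(0)=1$,
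the zero divisor of $1+\beta^2$ is $0^*+\mathcal D$, with $\mathcal D$
effective of degree $N$. Abel's theorem gives $u(\mathcal D)+K\equiv u_0$. The
function $\theta(u-u_0)$ is non-zero at $0$, so by Riemann's theorem its zero
divisor is $\mathcal D$. On exchanging the sheets, $\theta(u+u_0)$ has zero
divisor $\mathcal D^*$, while $1-\beta^2$ has zero divisor $0+\mathcal D^*$.
Therefore the quotients
\[
f_\pm=(\beta\pm\beta^{-1})/\theta(u\mp u_0)
\]
are holomorphic away from the end-points, and are $O(|z-\alpha|^{-1/4})$ there.
The same then holds for $M$.

Let $0$ lie in the $k$th gap. Then $\mathbb E^2=\me^{2\pi\mi c_k}$ and
$\bar u_0=u_0+\tau\be_k$. By \eqref{theta},
$\Theta(v+\tau\be_j)=\me^{2\pi\mi c_j}\Theta(v)$. Consequently
\begin{equation}\label{2u}
\overline{\Theta_i(v)}=\Theta_i(\bar v)\quad(i=1,2),\qquad
\Theta(\pm2u_0)=\mathbb E^{\mp2}\Theta(\pm2\Re u_0).
\end{equation}
In particular $\Theta(\pm2u_0)$ is finite, so $M(0)=\mathbb E^{-\sigma_3}$. By
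\eqref{ubar}, $\overline{\Theta_i(\pm u)}$ equals
$\me^{\pm2\pi\mi c_j}\Theta_i(\pm u)$ on the $j$th gap, where
$\vartheta\in\pi c_j+\pi\Z$ and $\beta>0$. It equals $\Theta_i(\mp u)$ on the
bands, where $-\mi\,\overline{(\beta\pm\beta^{-1})}=\beta\mp\beta^{-1}$. This
proves \eqref{Mreal}.

By \eqref{Mreal}, $\det M$ is real on the axis, and so extends by reflection to
the sphere. Its singularities are $O(|z-\alpha|^{-1/2})$ and hence removable.
Thus $\det M=\det M(0)=1$.

Finally, each entry of $M$ is $f_+$ or $f_-$ times a factor
$\frac12\mathbb E^{\pm1}\theta(0)\theta(\pm u\pm u_0-\bc)/\theta(\bc)$, with
independent signs. These factors are uniformly bounded, because $\tau$
converges, $u$ is uniformly bounded, and $\theta$ is periodic and positive on
$\R^N$. The functions $f_\pm$ depend only on the end-points. They converge
locally uniformly away from the end-points and the zeros of the limiting
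denominators, and hence near those zeros as well, by the maximum principle.
\end{proof}

\begin{lemma}\label{edge}
On the disc about $\alpha_\infty$, the matrix $E=H\zeta^{\sigma_3/4}$ extends
holomorphically and is real on the axis. The matrix $\Delta_\alpha$ extends
meromorphically, with principal part \eqref{pp} at its only pole $\alpha$. The
functions $S$ on $U_0\cup U_1\cup U_2$ and $S-\Delta_\alpha$ on that disc are
holomorphic, real on the axis, and bounded uniformly in $n$.
\end{lemma}

\begin{proof}
On the gap, $E$ is real by \eqref{Mreal}. On the band,
$M\me^{\mi\vartheta(\alpha)\sigma_3}$ has columns of the form $v,-\mi\bar v$,
and $\zeta^{1/4}=|\zeta|^{1/4}\me^{\mi\vs\pi/4}$. Hence
\[
E_1=\sqrt2\,|\zeta|^{1/4}\Re(\me^{\mi\vs\pi/4}v),\qquad
E_2=-\sqrt2\,|\zeta|^{-1/4}\Re(\me^{-\mi\vs\pi/4}v).
\]
So $E$ extends by reflection to the punctured disc. Since
$E=O(|z-\alpha|^{-1/2})$, the singularity is removable.

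It follows that $t^{1/2}H_1=t^{1/2}\zeta^{-1/4}E_1$ is an even holomorphic
function of $t$, and that $t^{1/2}H_2$ is an odd one. As
$\me^{\mi\vartheta(\alpha)}M_1=(H_1-H_2)/\sqrt2$, these functions are
$\sqrt2(v_0+v_2t^2+\cdots)$ and $-\sqrt2(v_1t+\cdots)$. Since $\det H=\vs$,
\[
\Delta_\alpha=\frac{\vs\,(5H_1H_1^\perp+7H_2H_2^\perp)}{72\varphi}
=\vs\,\frac{5v_0v_0^\perp
+\bigl(5v_0v_2^\perp+5v_2v_0^\perp+7v_1v_1^\perp\bigr)t^2+\cdots}
{36\,t^4(\varphi_0+\varphi_1t^2+\cdots)} .
\]
This is a function of $t^2=\vs(z-\alpha)$, real on the axis, with principal
part \eqref{pp}. By Lemma~\ref{model}, $\Delta_\alpha$ is uniformly bounded for
$\delta/3\le|z-\alpha_\infty|\le\delta$. Cauchy's formula then bounds the
coefficients of $\Pi_\alpha$, and the maximum principle bounds
$S-\Delta_\alpha$.
\end{proof}

The matrices $P_0,P_2,P_3$ of Theorem~\ref{main} are used on $U_0,U_2,U_3$. To
define $P_1$, fix a smooth $\chi\colon\R\to[0,1]$ which vanishes within
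$\delta/4$ of $J_\infty$ and equals $1$ on $U_1\cap\R$. Each component of $U_1$
meets one gap. On that component let $\Gamma=\me^{-2\mi\vartheta}G^2$, where
$\me^{2\mi\vartheta}$ has its constant value on the gap. Thus $\Gamma$
continues $|G|^2$ analytically from the gap. Set
\begin{equation}\label{P1}
P_1=P_0\,(\I+\Gamma^{-1}\varepsilon\,\sigma_+),\qquad
\varepsilon=\Cau[\chi\me^{-m\Phi}].
\end{equation}
The Wronskian of $\Ai$ and $\Bi$ is $1/\pi$, so all four matrices have
determinant $1$.

\begin{lemma}\label{reflect}
For each $k$, the row $yP_k^{-1}$ extends to a holomorphic function on $U_k$
which takes conjugate values at conjugate points.
\end{lemma}

\begin{proof}
For $k=0$ this just defines the extension. For $k=1,2,3$, one checks that
$P_kL$ is real on $U_k\cap\R^*$, using \eqref{G} and \eqref{Mreal}.
\begin{itemize}
\item On $U_1\cap\R^*$, $P_0$ is real and $\Im\varepsilon=-\Gamma\rho/2$. So
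$P_1L=P_0\bigl(\I+(\Gamma^{-1}\varepsilon+\frac\mi2\rho)\sigma_+\bigr)$ is
real.
\item On $U_2\cap\R$, $G^{-1}=\rho\bar G$. So the columns of $P_2L$ are
$2\Re(GM_1)$ and $-\rho\Im(GM_1)$.
\item On $U_3\cap\R$,
$P_3L=E\,A(\zeta)(\I+\frac\mi2\sigma_+)\rho^{-\sigma_3/2}$. This is real
because $B+\frac\mi2\Ai=\frac\vs2\Bi$.
\end{itemize}
By Lemma~\ref{row}, $yP_k^{-1}=(yL)(P_kL)^{-1}$ is real on $U_k\cap\R^*$, and
the reflection principle applies.

There remain the points $0$ and $\infty$ of $U_1$. Suppose that $f$ is
holomorphic at $0$, and that two densities satisfy $\psi_1=f\psi_2$ on the axis
near $0$. Then $\Cau[\psi_1]-f\,\Cau[\psi_2]$ continues holomorphically through
$0$, because $(f(s)-f(z))/(z-s)$ is holomorphic. By the last form of \eqref{C},
the same is true at $\infty$. Now
\[
yP_1^{-1}M=\Bigl(\frac pG,\
G\Bigl(\Cau[p\rho]-\frac p\Gamma\,\varepsilon\Bigr)\Bigr)
=\Bigl(\frac pG,\
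\frac G{z^m}\Bigl(\Cau[s^mp\rho]-\frac{z^mp}\Gamma\,\varepsilon\Bigr)\Bigr),
\]
and the density of $\varepsilon$ is $\Gamma\rho$ near both points. The function
$G$ is holomorphic and non-zero at $0$, and so is $G/z^m$ at $\infty$. Use the
first expression at $0$, with $f=p/\Gamma$, and the second at $\infty$, with
$f=z^mp/\Gamma$.
\end{proof}

\begin{lemma}\label{match}
The sets $U_1$ and $U_2$ are disjoint. Uniformly on the other overlaps, in the
closed upper half-plane,
\[
P_kP_0^{-1}=\I+O(\me^{-\kappa m})\quad(k=1,2),\qquad
P_3P_k^{-1}=\I+\frac{\Delta_\alpha}m+O(m^{-2})\quad(k=0,1,2).
\]
\end{lemma}

\begin{proof}
The overlaps stay away from $0$, $\infty$ and the end-points. In particular,
$M^{\pm1}$ is uniformly bounded on them.

\emph{Gaps.} One has
$P_1P_0^{-1}=\I+\me^{2\mi\vartheta}\varepsilon M\sigma_+M^{-1}$. By
\eqref{Phi}, the density $\chi\me^{-m\Phi}$ is $O(\me^{-\kappa m})$ in
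$L^1((1+s^{-2})\md s)$, and in $C^1$ on compact subsets of $\R^*$. Hence, by
\eqref{C}, for each $\eta>0$,
\begin{equation}\label{eps}
\varepsilon=O(\me^{-\kappa m})\quad\text{on }
\{\eta\le|z|\le1/\eta\}\cup\{\Im z\ge\eta|z|\}.
\end{equation}
(If $|V'|\le\me^{CV}$ near $0$ and $\infty$, the $C^1$ bound holds on all of
$\R$, and \eqref{eps} holds for all $z$. This gives the last sentence of
Remark~\ref{tangent}.)

\emph{Bands.} One has $P_2P_0^{-1}=\I+\mi G^{-2}\rho^{-1}M\sigma_-M^{-1}$. By
\eqref{EL} and \eqref{h},
\[
|G^{-2}\rho^{-1}|(x+\mi s)
=\exp\Bigl(-m\int_0^s\Im(h\sqrt R)(x+\mi s')\md s'\Bigr),\qquad x\in J.
\]
For $n=\infty$, the function $h\sqrt R$ is positive imaginary inside the bands.
On moving up by at most $\delta$, the factor $(z-\alpha)^{1/2}$ of the nearest
end-point turns by at most $\pi/4$, and the other factors by $O(\delta)$. So,
for small $\delta$, $\Im(h\sqrt R)\ge\kappa$ in the upper half of $U_2$. By
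Lemma~\ref{eq2} this persists for large $n$. On $U_2\cap U_0$ one has
$s>\delta/2$, and the estimate follows.

\emph{End-points.} With $\xi=\frac23\zeta^{3/2}$, the classical expansions
\cite[\S9.7(ii)]{DLMF} are
\[
\Ai(\zeta)=\frac{\me^{-\xi}}{2\sqrt\pi\,\zeta^{1/4}}
\Bigl(1-\frac5{72\xi}+O(\xi^{-2})\Bigr),\qquad
\Ai'(\zeta)=-\frac{\zeta^{1/4}\me^{-\xi}}{2\sqrt\pi}
\Bigl(1+\frac7{72\xi}+O(\xi^{-2})\Bigr),
\]
uniformly for $|\arg\zeta|\le11\pi/12$. The connection formula
\cite[(9.2.11)]{DLMF} gives
\[
B(\zeta)=\vs\me^{-\mi\vs\pi/6}\Ai(\me^{-2\pi\mi\vs/3}\zeta),\qquad
\Ai(\zeta)-\mi B(\zeta)=\me^{-\mi\vs\pi/3}\Ai(\me^{-4\pi\mi\vs/3}\zeta).
\]
Substitution yields
\begin{equation}\label{airy}
\zeta^{\sigma_3/4}A(\zeta)
=\Bigl(\I+\frac\Lambda\xi+O(\xi^{-2})\Bigr)T\me^{-\xi\sigma_3}\times
\begin{cases}
\I,&-\frac{\pi}{12}\le\vs\arg\zeta\le\frac{11\pi}{12},\\[2pt]
\I+\mi\sigma_-,&\frac{7\pi}{12}\le\vs\arg\zeta\le\frac{13\pi}{12}.
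\end{cases}
\end{equation}
On the overlaps $|z-\alpha_\infty|\ge\delta/2$, so
$|\xi|=m|\varphi|\ge\kappa m$. For small $\delta$ and large $n$, $\arg\zeta$
differs there from $\arg\vs(z-\alpha_\infty)$ by less than $\pi/12$. The latter
angle, multiplied by $\vs$, lies in $[0,5\pi/6]$ on $U_3\cap(U_0\cup U_1)$ and
in $[2\pi/3,\pi]$ on $U_3\cap U_2$. So the first case of \eqref{airy} applies
on the former set, and the second on the latter. Finally, \eqref{h} and
\eqref{G} give $G\rho^{1/2}=\me^{\mi\vartheta(\alpha)-\xi}$. Hence
\[
HT\me^{-\xi\sigma_3}\rho^{-\sigma_3/2}=P_0,\qquad
HT\me^{-\xi\sigma_3}(\I+\mi\sigma_-)\rho^{-\sigma_3/2}=P_2 .
\]
Since $H\Lambda H^{-1}/\xi=\Delta_\alpha/m$, this proves the claim for $k=0,2$.
The case $k=1$ follows with \eqref{eps}.
\end{proof}

\section{Asymptotics (as $n\to\infty$) of $y(z)$}

The following stable form of Liouville's theorem is the only global estimate
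needed.

\begin{lemma}\label{liouville}
Let $\{U_k\}$ be a finite open cover of the Riemann sphere, with $0\in U_1$.
There are $C,\eta_0>0$, depending only on the cover, with the following
property. Suppose that $r_k\colon U_k\to\C^2$ are holomorphic, $r_1(0)=(1,0)$,
and, for some $\eta\le\eta_0$,
\[
|r_j-r_k|\le\eta\,|r_k|\quad\text{on }U_j\cap U_k,\text{ for all }j,k.
\]
Then $|r_k-(1,0)|\le C\eta$ on $U_k$, for every $k$.
\end{lemma}

\begin{proof}
Choose compact sets $F_k\subset U_k$ which still cover the sphere. Since
$|r_j|\le(1+\eta)|r_k|$ on $U_j\cap F_k$, the number
$d=\max_j\sup_{U_j}|r_j-(1,0)|$ is finite. If the lemma were false, there would
be a sequence of such families with $d>0$, $\eta\to0$ and $\eta/d\to0$. The
functions $f_j=(r_j-(1,0))/d$ satisfy
\[
\max_j\sup_{U_j}|f_j|=1,\qquad |f_j-f_k|\le\eta(1+d)/d\to0 .
\]
By Montel's theorem, along a subsequence each $f_j$ converges locally uniformly
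on $U_j$. The limits agree on the overlaps, and so define a holomorphic
function on the sphere. It vanishes at $0$, and therefore identically. Thus
$f_k\to0$ uniformly on $F_k$. But then $f_j\to0$ uniformly on every
$U_j\cap F_k$, and hence on $U_j$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Put
\[
\widetilde P_k=\Bigl(\I+\frac Sm\Bigr)P_k\quad(k=0,1,2),\qquad
\widetilde P_3=\Bigl(\I+\frac{S-\Delta_\alpha}m\Bigr)P_3,\qquad
r_k=y\widetilde P_k^{-1}.
\]
By Lemmas~\ref{edge} and~\ref{reflect}, $r_k$ is holomorphic on $U_k$, and
$r_k(\bar z)=\overline{r_k(z)}$. Along the imaginary axis, $y\to(1,0)$ and
$\widetilde P_1\to\I$ as $z\to0$. So $r_1(0)=(1,0)$.

By Lemma~\ref{match}, the terms of order $1/m$ cancel in
$\widetilde P_k\widetilde P_j^{-1}$. Hence
\[
r_j=r_k\widetilde P_k\widetilde P_j^{-1}=r_k\bigl(\I+O(m^{-2})\bigr)
\]
on every overlap, first in the upper half-plane and then, by symmetry, in the
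lower one. Lemma~\ref{liouville} now gives
\begin{equation}\label{final}
y=r_k\widetilde P_k,\qquad r_k=(1,0)+O(m^{-2})\quad\text{uniformly on }U_k .
\end{equation}
This proves (2) and (3). Every point with $\dist(z,J_\infty)\ge\delta$ lies in
$U_0\cup U_1$. On $U_1$, the matrices $P_1$ and $P_0$ have the same first
column, and $P_1=(\I+O(|\varepsilon|))P_0$. So (1) follows from \eqref{final}
and \eqref{eps}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{norm}]
By \eqref{2u}, $\mathbb E^{-2}\Theta(-2u_0)=\Theta(-2\Re u_0)$ is a quotient of
values of $\theta$ at real points. Also $1/b_{j-1}>1/a_j$, since no band
contains $0$. As the end-points converge, $\kappa\le\Xi\le C$.

Near $0$ one has $y=r_1(\I+S/m)P_0(\I+\Gamma^{-1}\varepsilon\sigma_+)$, and the
three matrix factors equal $\I$ at $0$. Differentiate the second entry at $0$,
along the imaginary axis. By \eqref{final} and Cauchy's estimate,
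$r_1'(0)=O(m^{-2})$. By \eqref{C} and \eqref{Phi},
$\lim\varepsilon(z)/z=O(\me^{-\kappa m})$. Since
$\beta'(0)=-\frac14\sum_j(1/b_{j-1}-1/a_j)$,
\[
(P_0)_{12}'(0)=\beta'(0)\,\mathbb E^{-2}\Theta(-2u_0)=-\frac1{2\Xi}.
\]
Lemma~\ref{row} therefore gives
\[
-\frac{\me^{-m\ell}}{2\pi}\|\bp\|^2
=-\frac1{2\Xi}+\frac{S_{12}'(0)}m+O(m^{-2}),
\]
and it remains to take reciprocals.
\end{proof}

\section*{Appendix: Translation into the Notation of \cite{MVZ}}

Nothing in this Appendix is used in the proofs. The variational conditions
\cite[(2.11)]{MVZ} are \eqref{EL} multiplied by $-m/n$. Hence $\mu_V^o=\mu$,
$h_V^o=h$ and $n\ell_o=m\ell$. The integral formula for $h$ and the end-point
equations in \cite[(2.9), (2.10)]{MVZ} are the usual restatement of \eqref{EL}
and \eqref{h}: one applies Cauchy's formula to $g'/\sqrt R\sim z^{-N-2}$, and
uses $\Phi(a_j)=\Phi(b_j)$.

The two functions expanded in \cite[Theorem 2.3.1]{MVZ} are $z^{-n}y_1$ and
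$\mi\me^{m\ell}z^ny_2$. With $D=\operatorname{diag}(1,\mi)$, the symbols of
that paper are, in the upper half-plane,
\begin{gather*}
\mathbb E\,\me^{n(g^o-\mathfrak Q^+_{\mathscr A})}=z^{-n}G,\qquad
\exp\Bigl(-2\pi\mi m\int_z^{a_{N+1}}\psi_V^o\Bigr)=G^{-2}\rho^{-1},\qquad
\frac{m}{4\pi}\boldsymbol\Omega^o=\bc,\\
\boldsymbol d_o\equiv-u_0,\qquad
\overset{o}{m}{}^{\infty}=D^{-1}MD,\qquad
\xi^o_\alpha=4\varphi,\qquad p_a,\,p_b=\zeta,\\
\mathscr R^o_0=\tfrac12D^{-1}SD,\qquad
\widetilde{\mathscr R}^o_0=\tfrac12D^{-1}\Delta_\alpha D,\qquad
\Xi^\natural=\Xi,\qquad(\mathfrak Q^\natural)_{12}=S_{12}'(0),\\
\mathscr A^o(\alpha)=\frac{5\vs\,\widehat\alpha^o_0(\alpha)}{72\varphi_0}
D^{-1}v_0v_0^\perp D,\qquad
\mathscr B^o(\alpha)=\frac{\widehat\alpha^o_0(\alpha)}{72\varphi_0}
D^{-1}\bigl(5v_0v_2^\perp+5v_2v_0^\perp+7v_1v_1^\perp\bigr)D .
\end{gather*}
The constants listed in \cite[(2.29)--(2.57)]{MVZ} express the Taylor
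coefficients of $\gamma^2$, $\Theta_i(u)$ and $\varphi$ at the end-points.
Items (1) and (3) of that theorem are items (1) and (2) above. Its items (5),
(6), (9) and (10) are all item (3) above, by the connection formula for $\Ai$.
Its other six items are the complex conjugates.

The comparison holds up to misprints in \cite{MVZ}. For example, the term
$t_1\gamma^o(0)^2Q_0^o$ on the diagonal of (2.26) should be
$t_1\gamma^o(0)^{-2}Q_0^o$, and the denominator in (2.118) should be
$H^{(-2n-2)}_{2n+2}$. One definition also needs amending. The vector
$\boldsymbol d_o$ must be formed from the $N$ \emph{non-zero} roots of
$\beta^2=1$, that is, from $\mathcal D^*$; the proof of Lemma~\ref{model} then
gives $\boldsymbol d_o\equiv-u_0$. If $0$ lies in a bounded gap, the roots in
the bounded gaps, which are the ones selected in \cite{MVZ}, include $0$
itself. That choice would make $\Xi^\natural$ vanish.

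\end{document}
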